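\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\N{\mathbb{N}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}

\title{A simple path through the whole divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Following Mazet and Saias \cite{MS}, we say that a permutation $f$ of the set $\N^*$ of positive integers is a \emph{chain-permutation} if, of any two consecutive values, one divides the other. The one constructed below can be made to begin with
$$8-96-6-3-48-192-3072-12-240-10-5-\cdots$$
The main theorem of \cite{MS} states that some chain-permutation satisfies $f(n)\ll n(\log n)^2$ for $n\geq2$. We give a simpler proof, which also saves a factor $\log n$.

\medskip
\noindent\textbf{Theorem.}
\textsl{For a suitable constant $c_1$, some chain-permutation $f$ satisfies
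$$f(n)\leq c_1\,n\log n\qquad(n\geq2).$$}

The question goes back to a problem on the least common multiple $[f(n),f(n+1)]$, where $f$ may be any permutation of $\N^*$. Erd\H{o}s, Freud and Hegyv\'ari \cite[Theorem 3]{EFH} found in 1983 a permutation for which it is at most $n\exp\{O(\sqrt{\log n}\,\log\log n)\}$. Chen and Ji \cite{CJ} lowered this in 2011 to $n\exp\{(2\sqrt2+o(1))\sqrt{\log n\log\log n}\}$, and Mazet and Saias to $O(n(\log n)^2)$. In a chain-permutation the least common multiple of two consecutive values is the larger one, so we obtain the following.

\medskip
\noindent\textbf{Corollary.}
\textsl{For a suitable constant $c_2$, some permutation $f$ of $\N^*$ satisfies
$$[f(n),f(n+1)]\leq c_2\,n\log n\qquad(n\geq2).$$}

This proves the bound $n(\log n)^{1+o(1)}$ conjectured by Tenenbaum \cite{TEN}. Both statements are best possible up to the constant, since by a result of Saias \cite[th\'eor\`eme 3]{AEDD} no permutation satisfies $[f(n),f(n+1)]=o(n\log n)$.

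\medskip

The proof in \cite{MS} joins finite chains built by Tenenbaum \cite[\S4]{TEN}, bounds their length from below by the count of squarefree integers with dense divisors in \cite{EDD}, and inserts the missing integers by induction. Saias has since treated the first two ingredients without the squarefree condition. He gives a recursive construction of finite chains in \cite[Proposition 3.1]{EGD5} and a very short counting argument in \cite[lemmes 2.2--2.6]{EGD6}. The lemma below and the idea of its proof are his, and we give that proof in full. The step from a prime to the preceding one through their product also comes from these earlier finite chains.

What is new here is the construction, which replaces both the recursive finite chains and their gluing. We walk repeatedly around a growing tree of odd integers, and multiply by powers of $2$ to avoid repetitions. The only result used without proof is Chebyshev's estimate for the prime counting function,
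\begin{equation}\label{cheb}
\pi(x)-\pi(x/2)\gg x/\log x\qquad(x\geq2).
\end{equation}

\section{Notation}

A \emph{chain} is a finite or infinite sequence of distinct positive integers in which, of any two consecutive terms, one divides the other. If $m=2^au$ with $u$ odd, we put $v(m)=a$ and call $u$ the \emph{odd part} of $m$. Distinct integers with the same odd part form a chain in any order. For $n\geq2$, the least prime factor of $n$ is denoted by $P^-(n)$.

For $x\geq2$, we use the set $\A(x)$ of Schinzel and Szekeres \cite{SS}. It consists of $1$ and of the products of primes $n=p_1\cdots p_k$, with $p_1\geq\cdots\geq p_k$, such that
\begin{equation}\label{defA}
p_1\cdots p_{h-1}\,p_h^2\leq x\qquad(1\leq h\leq k).
\end{equation}
Three properties can be read off from the definition.
\begin{itemize}
\item[(a)] The sets $\A(x)$ increase with $x$, and their union is $\N^*$.
\item[(b)] If $n\in\A(x)$ and $n>1$, then $nP^-(n)\leq x$. In particular $\A(x)\subset[1,x/2]$.
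\item[(c)] An element of $\A(x)$ stays in $\A(x)$ when its last factor $p_k$ is deleted or replaced by a smaller prime.
\end{itemize}

\section{Proof of the theorem}

\noindent\textbf{Lemma} (Saias).
\textsl{For every even integer $x\geq2$, we have $|\A(x)|\geq\pi(x)-\pi(x/2)$.}

\medskip
\noindent\textit{Proof.}
For $n\leq x$ outside $\A(x)$, let $h$ be the first index at which \eqref{defA} fails, and put $b=b(n)=p_1\cdots p_h$. If $br\leq x$, then $r\leq x/b<p_h$, so the decreasing factorization of $br$ also begins with $p_1,\dots,p_h$. Hence $br\notin\A(x)$ and $b(br)=b$. The map $n\mapsto b(n)$ therefore partitions the integers up to $x$ outside $\A(x)$ into classes of the form $\{b,2b,\dots,\lfloor x/b\rfloor b\}$.

Give weight $-1$ to the integers of $[1,x/2]$ and weight $1$ to those of $(x/2,x]$. The total weight is $0$, and by (b) the set $\A(x)$ has weight $-|\A(x)|$. So the weights of the classes add up to $|\A(x)|$. The class of $b$ has weight $\lfloor x/b\rfloor-2\lfloor x/(2b)\rfloor\geq0$. Each prime $p\in(x/2,x]$ satisfies $p^2>x$, and so forms on its own a class of weight $1$.\hfill$\square$

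\bigskip
\noindent\textit{The tree.}
Given an odd integer $n>1$, put $p=P^-(n)$, let $q$ be the prime preceding $p$, and let $n'$ be the odd part of $nq/p$. Then $n'<n$, and by (c), $n\in\A(x)$ implies $n'\in\A(x)$. The edges $\{n,n'\}$ thus turn the odd elements of $\A(x)$ into a finite tree $T(x)$ with root $1$.

\medskip
\noindent\textit{The bridges.}
With the same notation, define for each integer $i\geq0$ the three-term \emph{bridge}
$$\B(n,i)=\bigl(\,2^{6i+1}n,\quad 2^{6i+4}nq,\quad 2^{6i+2}nq/p\,\bigr).$$
Its two ends divide its middle term, and their odd parts are $n$ and $n'$.

The value of $v$ is $6i+1$ on the first term, $6i+4$ or $6i+5$ on the second, and $6i+2$ or $6i+3$ on the third. So any term of a bridge determines $i$ and its own position, and hence the corresponding number $n$, $nq$ or $nq/p$. In the last two cases, $q$ is the least prime factor of that number and $p$ is the next prime, so $n$ is determined too. The bridges are therefore pairwise disjoint chains.

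Call a positive integer \emph{free} if it lies in no bridge. Every $m$ with $6\mid v(m)$ is free.

\medskip
\noindent\textit{The permutation.}
Put $x_j=2^{12j}$. We write down $f(1),f(2),\dots$ in stages $j=1,2,\dots$ At stage $j$, walk around $T(x_j)$ from $1$ back to $1$, crossing every edge exactly twice, as in a depth-first search. This walk is not empty, since $3\in\A(x_1)$. At each step, along an edge $\{n,n'\}$, do two things.
\begin{itemize}
\item[1.] Write $\B(n,i)$, where $i$ is the number of earlier crossings of this edge since the start of stage $1$. Write it backwards if the step goes from $n'$ to $n$.
\item[2.] Write in increasing order all free integers $m\leq x_j$, not yet written, whose odd part is the vertex just reached.
\end{itemize}

No integer is written twice. The last term of a bridge, the free integers following it and the first term of the next bridge all have the same odd part, even when a new stage begins between them. Hence $f$ is a chain. By (a), every edge is crossed and every odd integer is reached at all sufficiently late stages. So all bridges and all free integers are eventually written, and $f$ is a chain-permutation.

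\medskip
\noindent\textit{The estimate.}
Suppose that $\B(n,i)$ is written at stage $j$, and let $k\geq1$ be least with $n\in\A(x_k)$. The edge $\{n,n'\}$ is crossed twice at each of the stages $k,\dots,j$ and never before, so $i\leq2(j-k)+1$. Also $nq\leq x_k$ by (b). The largest term of the bridge is thus
\begin{equation}\label{size}
2^{6i+4}nq\leq2^{12(j-k)+10}x_k=2^{10}x_j.
\end{equation}
The free integers written at stage $j$ satisfy the same bound.

By (c), the elements of $\A(x_j)$ with a given odd part $u$, if there are any, are $u,2u,\dots,2^au$ for some $a\geq0$. At least one sixth of them are free, namely $u,2^6u,2^{12}u,\dots$ These are at most $x_j$, and the walk reaches $u$ at stage $j$. So at least $|\A(x_j)|/6$ integers have been written by the end of that stage.

Now let $f(N)$ be written at stage $j+1$, where $j\geq1$. The lemma and \eqref{cheb} give
$$N>|\A(x_j)|/6\gg x_j/\log x_j.$$
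It follows that $\log x_j\ll\log N$, and then that $x_j\ll N\log N$. By \eqref{size},
$$f(N)\leq2^{10}x_{j+1}=2^{22}x_j\ll N\log N.$$
Enlarging the constant covers the finitely many $N\geq2$ of the first stage, and the theorem is proved.\hfill$\square$

\end{document}
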